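\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[A direct proof of the volume pinching theorems]
{A direct proof of the volume pinching \\ theorems for CAT(1) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of Nagano's volume pinching theorems for $\CAT(1)$
spaces. We show by counting volumes of balls that a space whose volume is
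at most slightly above $3/2$ times that of the unit sphere is covered by
two open balls of radius $\pi$. This removes the convergence arguments
from the sphere theorem for $\CAT(1)$ homology manifolds and gives an
explicit pinching constant. We also shorten the classification of the
spaces of critical volume.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

An upper curvature bound makes volumes large, and a space whose volume is
nevertheless small tends to be a sphere. This paper gives a direct
approach to the results of this kind obtained by Nagano \cite{nagano3}.

Let $\Sph^n$ be the unit $n$-sphere and $\Haus^n$ the $n$-dimensional
Hausdorff measure. A space is \emph{purely $n$-dimensional} if all its
non-empty open subsets have covering dimension $n$. For $n \ge 1$, we write
$\Cl_n$ for the class of non-empty, purely $n$-dimensional, compact,
geodesically complete $\CAT(1)$ spaces. Three points form a \emph{tripod}
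if their mutual distances are at least $\pi$. We write $T$ for the
three-point space in which these distances equal $\pi$.

Lytchak and Nagano \cite[Theorems 1.5 and 8.3]{lytchak-nagano2} proved that
a space $X \in \Cl_n$ without tripods is homeomorphic to $\Sph^n$, and that
there are no tripods if $\Haus^n(X) < (3/2)\Haus^n(\Sph^n)$. Earlier sphere
theorems with the constant $3/2$ are due to Coghlan and Itokawa
\cite{coghlan-itokawa} for even-dimensional positively curved manifolds,
and to Nagano \cite{nagano2} for $n = 2$. The spherical join
$\Sph^{n-1} \ast T$ shows that $3/2$ is sharp in $\Cl_n$.

In \cite{nagano3}, Nagano described the spaces of critical volume, and
deduced that for homology manifolds the constant can be increased. The
deduction passes to a Gromov--Hausdorff limit of counterexamples,
identifies the limit by volume convergence \cite{nagano1} and the
classification, and returns to the sequence by homotopy stability
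\cite{grove-petersen-wu, petersen}. It gives no value for the increase.
The recent extension in \cite[Theorem 1.6]{nagano4} is also proved by
passing to a limit.

\subsection{Main results}

Besides $\Sph^{n-1} \ast T$, which consists of three closed unit
$n$-hemispheres with a common boundary, there is a second critical model.

\begin{exmp}[{\cite[Example 1.1]{nagano3}}]\label{exmp: triplex}
Glue three closed unit $(n-1)$-hemispheres $E_{12}, E_{13}, E_{23}$ along
their boundaries. Any two of them form a copy of $\Sph^{n-1}$. Attach a
closed unit $n$-hemisphere along each of these three copies. The resulting
length space is the \emph{$n$-triplex}. It is a circle of length $3\pi$ if
$n = 1$, and the spherical join of $\Sph^{n-2}$ with this circle if
$n \ge 2$. In particular, it is homeomorphic to $\Sph^n$.
\end{exmp}

We prove all three main theorems of \cite{nagano3}. The first is the
classification.

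\begin{thm}\label{thm: critical}
Let $X \in \Cl_n$ satisfy $\Haus^n(X) = (3/2)\Haus^n(\Sph^n)$. If $X$
contains a tripod, then it is isometric to $\Sph^{n-1} \ast T$ or to the
$n$-triplex. Otherwise it is homeomorphic to $\Sph^n$.
\end{thm}

The $\CAT(1)$ condition does not see distances greater than $\pi$. Hence
for the $1$-triplex, the only model of diameter greater than $\pi$, the
isometry necessarily refers to the length metric of $X$.

We obtain the sphere theorem and its local companion with explicit
constants.

\begin{thm}\label{thm: sphere}
Every compact $\CAT(1)$ homology $n$-manifold $X$, $n \ge 1$, with
\begin{equation}\label{eqn: pinch}
\Haus^n(X) < \Bigl( \frac{3}{2} + 100^{-n} \Bigr) \Haus^n(\Sph^n)
\end{equation}
is homeomorphic to $\Sph^n$.
\end{thm}

Let $M_\kappa^n$ be the model space of constant curvature $\kappa$, where
$M_\kappa^1$ means a complete geodesic in $M_\kappa^2$. Let $D_\kappa$ be
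its diameter, and $\omega_\kappa^n(r)$ the volume of its balls of radius
$r$.

\begin{thm}\label{thm: local}
An open subset $W$ of a $\CAT(\kappa)$ homology $n$-manifold, $n \ge 1$, is
a topological $n$-manifold, provided that each $p \in W$ is the center of a
closed ball $B_r(p)$ with $r \in (0,D_\kappa)$ and
\[
\Haus^n\bigl(B_r(p)\bigr) <
\Bigl( \frac{3}{2} + 100^{-n} \Bigr) \omega_\kappa^n(r).
\]
\end{thm}

Below the critical volume, no point belongs to a tripod. Our new
observation is that slightly above it, \emph{some} point still belongs to
no tripod. This needs no topological assumption.

\begin{thm}\label{thm: cover}
If $n \ge 2$ and $X \in \Cl_n$ satisfies \eqref{eqn: pinch}, then some
point of $X$ belongs to no tripod. In particular, $X$ is the union of two
open balls of radius $\pi$.
\end{thm}

The reason is as follows. If a point belongs to a tripod, then its ball of
radius $\pi/2$ has almost the volume of a hemisphere, since two more such
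balls must fit into $X$. But for $n \ge 2$ the three balls around a tripod
almost meet at a point, and the ball of radius $\pi/2$ around this point is
too large.

\begin{rem}\label{rem: inputs}
Like \cite{nagano3}, we use the manifold recognition theorem of
\cite{lytchak-nagano2}, the Poincar\'e conjecture, and basic facts on
spaces of directions. They are stated in Section 2, and none of them
involves volume. We no longer invoke precompactness, volume convergence,
relative volume comparison, or the stability of dimension, of homotopy
type, and of homology manifolds under limits. The proofs of Theorems
\ref{thm: sphere} and \ref{thm: local} do not use Theorem
\ref{thm: critical} either.
\end{rem}

\subsection{Outline}

Section 2 collects the known results that we need. In Section 3, we derive
all our volume estimates from the standard $1$-Lipschitz maps onto the
sphere.

In Section 4, we prove Theorem \ref{thm: critical}. We begin, as in
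\cite{nagano3}, by decomposing the space into three hemispheres. Their
gluing is then read off from the fact that two closed hemispheres covering
a sphere are opposite. This step needs neither a sphere theorem nor the
two-dimensional classification of \cite{nagano2}.

Section 5 is independent of Section 4. There we prove Theorem
\ref{thm: cover}, and deduce Theorems \ref{thm: sphere} and
\ref{thm: local} by an induction over spaces of directions modeled on
\cite[Section 8]{lytchak-nagano2}.

\subsection{Problem}

We have not tried to optimize the constant, and the volume gained by our
argument decays exponentially with $n$. The following question is related
to \cite[Problem 1.1]{nagano3}.

\begin{prob}
Does Theorem \ref{thm: cover} hold under the weaker assumption
$\Haus^n(X) < 2\Haus^n(\Sph^n)$?
\end{prob}

\section{Preliminaries}

General references are \cite{bridson-haefliger} and \cite{lytchak-nagano1}.

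\subsection{CAT$\boldsymbol{(\kappa)}$ spaces}

We write $U_r(p)$, $B_r(p)$, and $\partial B_r(p)$ for the sets of points
at distance $< r$, $\le r$, and $= r$ from $p$. All $\CAT(\kappa)$ spaces
are complete and non-empty, but they may be disconnected. If
$0 < d(p,x) < D_\kappa$, then $px$ denotes the geodesic from $p$ to $x$,
and $x_p'$ its initial direction in the space of directions $\Sigma_pX$.
This direction depends continuously on $x$.

In a $\CAT(\kappa)$ space, local geodesics of length at most $D_\kappa$ are
minimizing. In a $\CAT(1)$ space, $U_\pi(p)$ is contractible, and
$B_{\pi/2}(p)$ is \emph{$\pi$-convex}: it contains the geodesic between any
two of its points at distance less than $\pi$.

A \emph{homology $n$-manifold} is a locally compact separable metric space
whose integral local homology groups are those of $\R^n$. Let $\Cl_0$ be
the class of finite $\CAT(1)$ spaces with at least two points. We quote the
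following from \cite[Theorem 1.2 and Section 5]{lytchak-nagano1} and
\cite[Lemma 3.1, Corollary 3.4, and Proposition 8.1]{lytchak-nagano2}.

\begin{prop}\label{prop: basic}
Let $n \ge 1$.
\begin{enumerate}
\item In a locally compact, geodesically complete $\CAT(\kappa)$ space,
every direction is the initial direction of a geodesic.
\item If $X \in \Cl_n$, then $\Sigma_pX \in \Cl_{n-1}$ for all $p \in X$.
\item A $\CAT(\kappa)$ homology $n$-manifold is geodesically complete and
purely $n$-dimensional. Its spaces of directions belong to $\Cl_{n-1}$, and
are homology $(n-1)$-manifolds with the homology of $\Sph^{n-1}$.
\end{enumerate}
\end{prop}

\subsection{Recognition of manifolds and spheres}

The next statement is \cite[Theorem 1.1]{lytchak-nagano2}, applied to each
component.

\begin{thm}\label{thm: topreg}
A locally compact space with an upper curvature bound, all of whose spaces
of directions are homotopy equivalent to $\Sph^{n-1}$, is a topological
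$n$-manifold.
\end{thm}

We also use the topological Poincar\'e conjecture: a closed topological
$n$-manifold homotopy equivalent to $\Sph^n$ is homeomorphic to $\Sph^n$
(see \cite{newman}, \cite{freedman}, and, for Perelman's theorem,
\cite{morgan-tian}). The following consequence is essentially the argument
of \cite[Section 8]{lytchak-nagano2}.

\begin{lem}\label{lem: recognition}
Let $X \in \Cl_n$, $n \ge 1$. If all spaces of directions of $X$ are
homeomorphic to $\Sph^{n-1}$, and if some $p \in X$ belongs to no tripod,
then $X$ is homeomorphic to $\Sph^n$.
\end{lem}

\begin{proof}
Let $q$ be the endpoint of a geodesic of length $\pi$ from $p$. The
contractible open sets $U_\pi(p)$ and $U_\pi(q)$ intersect, and they cover
$X$ since $p$ belongs to no tripod. By Theorem \ref{thm: topreg}, $X$ is a
closed connected $n$-manifold. We may assume $n \ge 2$.

The space $X$ is homotopy equivalent to the suspension of
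$U_\pi(p) \cap U_\pi(q)$. Hence $\pi_1(X)$ is free, and cup products of
classes of positive degree vanish. Poincar\'e duality modulo $2$ gives
$H^1(X;\Z/2) = 0$, so $X$ is simply connected and thus orientable. Duality
now gives $H^k(X;F) = 0$ for $0 < k < n$ and every field $F$. Therefore $X$
is a simply connected homology sphere, hence a homotopy sphere, and the
Poincar\'e conjecture applies.
\end{proof}

\section{Volume comparison by radial maps}

\subsection{Radial maps}

We recall a construction from \cite{nagano1}; see also
\cite[Lemma 2.2]{lytchak} and \cite[Proposition 11.3]{lytchak-nagano1}. Let
$X$ be a locally compact, geodesically complete $\CAT(\kappa)$ space, let
$p \in X$, and let $\varphi \colon \Sigma_pX \to \Sph^{n-1}$ be a
$1$-Lipschitz surjection. Regard $\Sph^{n-1}$ as the unit tangent sphere at
a point $o \in M_\kappa^n$. The \emph{radial map at $p$} associated with
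$\varphi$ is the map $\Phi \colon X \to M_\kappa^n$ with $\Phi(p) = o$ and
\[
\Phi(x) = \exp_o \bigl( d(p,x)\,\varphi(x_p') \bigr)
\quad \text{if } 0 < d(p,x) < D_\kappa.
\]
If $\kappa > 0$, all remaining points are sent to the antipode of $o$. Thus
\[
d(o,\Phi(x)) = \min\{d(p,x), D_\kappa\}.
\]

\begin{lem}\label{lem: radial}
Every radial map is a $1$-Lipschitz surjection. If $X \in \Cl_n$,
$n \ge 1$, then there is a radial map $X \to \Sph^n$ at every point.
\end{lem}

\begin{proof}
Surjectivity follows from Proposition \ref{prop: basic}(1) and geodesic
completeness. The inequality $d(\Phi(x),\Phi(y)) \le d(x,y)$ follows from
the formula above if one of the images is $o$ or its antipode. Otherwise,
if $d(p,x) + d(p,y) + d(x,y) < 2D_\kappa$, it follows from angle comparison
at $p$. In the remaining case $\kappa > 0$, and the path through the
antipode of $o$ gives
\[
d(\Phi(x),\Phi(y)) \le 2D_\kappa - d(p,x) - d(p,y) \le d(x,y).
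\]
Every member of $\Cl_0$ has a $1$-Lipschitz surjection onto $\Sph^0$. The
second assertion therefore follows from the first and Proposition
\ref{prop: basic}(2) by induction.
\end{proof}

\subsection{Admissible measures}

We isolate the only property of the Hausdorff measure that we need. Let
$\sigma_n$ be the uniform probability measure on $\Sph^n$, and let $v_n(r)$
be the $\sigma_n$-measure of a ball of radius $r$. We call a Borel measure
$\mu$ on $X \in \Cl_n$ \emph{admissible} if
\[
\mu\bigl(f^{-1}(A)\bigr) \ge \sigma_n(A)
\]
for every $1$-Lipschitz surjection $f \colon X \to \Sph^n$ and every Borel
set $A \subset \Sph^n$. Since $1$-Lipschitz maps do not increase $\Haus^n$,
the measure $\Haus^n/\Haus^n(\Sph^n)$ is admissible. Taking for $f$ a
radial map at $x$, we see that for $n \ge 1$ every admissible measure
satisfies
\begin{equation}\label{eqn: ball}
\mu\bigl(U_r(x)\bigr) \ge v_n(r)
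\quad \text{for all } x \in X \text{ and } r \in (0,\pi].
\end{equation}

\begin{lem}\label{lem: link}
Let $\mu$ be an admissible measure on $X \in \Cl_n$, $n \ge 2$. Then every
$\Sigma_pX$ carries an admissible measure of total mass at most $\mu(X)$.
\end{lem}

\begin{proof}
Let $\nu$ be the push-forward of the restriction of $\mu$ to
$U_\pi(p) - \{p\}$ under $x \mapsto x_p'$. Let
$\varphi \colon \Sigma_pX \to \Sph^{n-1}$ be a $1$-Lipschitz surjection,
with radial map $\Phi$. For a Borel set $A \subset \Sph^{n-1}$, put
$\hat{A} := \{\, \exp_o(tu) \mid 0 < t < \pi,\ u \in A \,\}$. Then
\[
\nu\bigl(\varphi^{-1}(A)\bigr) = \mu\bigl(\Phi^{-1}(\hat{A})\bigr)
\ge \sigma_n(\hat{A}) = \sigma_{n-1}(A). \qedhere
\]
\end{proof}

\subsection{The overlap estimate}

A radial map loses volume when it pushes two disjoint balls together. This
gives the estimate on which both main proofs rest.

\begin{lem}\label{lem: overlap}
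Let $\mu$ be an admissible measure on $X \in \Cl_n$, $n \ge 1$, and let
$\Phi \colon X \to \Sph^n$ be a radial map at $p$. Assume that
\[
\mu\bigl(U_{\pi/2}(p)\bigr) < \frac{1}{2} + v_n(\eps)
\]
for some $\eps \in (0,\pi/2)$. If $s \in (0,\pi/2)$, and if
$x, y \in B_{\pi/2-s}(p)$ satisfy $d(x,y) \ge 2s$, then
\[
d(\Phi(x),\Phi(y)) > 2s - 2\eps.
\]
\end{lem}

\begin{proof}
The balls $V := U_s(\Phi(x))$ and $V' := U_s(\Phi(y))$ lie in the open
hemisphere $H := U_{\pi/2}(o)$, and contain the images of $U_s(x)$ and
$U_s(y)$, respectively. Hence $U_s(x)$, $U_s(y)$, and
$\Phi^{-1}(H - (V \cup V'))$ are disjoint subsets of $U_{\pi/2}(p)$. By
\eqref{eqn: ball} and admissibility,
\[
\mu\bigl(U_{\pi/2}(p)\bigr)
\ge 2v_n(s) + \frac{1}{2} - \sigma_n(V \cup V')
= \frac{1}{2} + \sigma_n(V \cap V').
\]
If $d(\Phi(x),\Phi(y)) \le 2s - 2\eps$, then $V \cap V'$ contains the open
$\eps$-ball around the midpoint of $\Phi(x)$ and $\Phi(y)$, contrary to the
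assumption.
\end{proof}

\section{CAT(1) spaces of critical volume}

\subsection{Hemispheres}

We first recover a case of the volume rigidity in
\cite[Proposition 6.1]{nagano1}.

\begin{lem}\label{lem: hemisphere}
Let $\mu$ be an admissible measure on $X \in \Cl_n$, $n \ge 1$. If
$\mu(U_{\pi/2}(p)) = 1/2$, then $B_{\pi/2}(p)$ is isometric to a closed
unit $n$-hemisphere with pole $p$.
\end{lem}

\begin{proof}
Let $\Phi \colon X \to \Sph^n$ be a radial map at $p$. Lemma
\ref{lem: overlap} applies for every $\eps$. Taking $s$ small, we see that
$\Phi$ is injective on $U_{\pi/2}(p)$. Taking $s = d(x,y)/2$, we see that
it locally preserves distances there. For $r < \pi/2$, it maps the compact
ball $B_r(p)$ bijectively onto $B_r(o)$. Hence its inverse on
$U_{\pi/2}(o)$ is continuous, and so locally preserves distances. Since
$U_{\pi/2}(o)$ is convex, the inverse is $1$-Lipschitz. Thus $\Phi$ is an
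isometry between the open balls, and therefore between their closures.
\end{proof}

The first step of the next proof also appears in
\cite[Proposition 4.1]{nagano3}, whose proof is attributed there to a
referee.

\begin{lem}\label{lem: convex}
If $\Sph^{n-1}$, $n \ge 1$, is the union of two proper closed $\pi$-convex
subsets, then they are opposite closed hemispheres.
\end{lem}

\begin{proof}
The cone over each subset is a proper closed convex cone in $\R^n$, so each
subset lies in a closed hemisphere. Let $a$ and $b$ be the poles of these
hemispheres. Then $a + b = 0$, for otherwise $-(a+b)/|a+b|$ lies in neither
of them. Each subset is closed and contains the complement of the other
hemisphere, so it fills its own hemisphere.
\end{proof}

\subsection{Proof of Theorem \ref{thm: critical}}

A space $X \in \Cl_n$ without tripods is homeomorphic to $\Sph^n$ by the
following induction from \cite[Theorem 1.5]{lytchak-nagano2}. The case
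$n = 0$ is clear. If $n \ge 1$, then no $\Sigma_pX$ contains a tripod,
since geodesics of length $\pi/2$ in its three directions would end in a
tripod of $X$. So all $\Sigma_pX$ are homeomorphic to $\Sph^{n-1}$, and
Lemma \ref{lem: recognition} applies.

Now let $X$ have critical volume, and let $p_1, p_2, p_3$ be a tripod. Put
\[
\mu := \Haus^n/\Haus^n(\Sph^n), \quad
H_i := B_{\pi/2}(p_i), \quad E_i := \partial B_{\pi/2}(p_i).
\]
The balls $U_{\pi/2}(p_i)$ are disjoint and $\mu(X) = 3/2$. By
\eqref{eqn: ball}, each of them has measure $1/2$, and the open set
$X - (H_1 \cup H_2 \cup H_3)$ is empty. By Lemma \ref{lem: hemisphere},
each $H_i$ is a closed unit $n$-hemisphere with equator $E_i$.

Let $\{i,j,k\} = \{1,2,3\}$. The set $E_{ij} := H_i \cap H_j$ is closed and
$\pi$-convex, and it equals $E_i \cap E_j$ because $d(p_i,p_j) \ge \pi$.
Since geodesics from $p_i$ extend beyond $E_i$, every point of $E_i$ is a
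limit of points of $H_j \cup H_k$. Therefore
\[
E_i = E_{ij} \cup E_{ik}.
\]
Let $Y$ be the length space obtained by gluing the three hemispheres along
the sets $E_{ij}$.

Assume that $E_i \subset E_j$ for some $i \ne j$. Then also
$E_k \subset E_j$. A compact metric space is not isometric to a proper
subset of itself, so $E_1 = E_2 = E_3$, and $Y$ is $\Sph^{n-1} \ast T$.
If there is no such inclusion, then Lemma \ref{lem: convex} shows that
$E_{ij}$ and $E_{ik}$ are opposite hemispheres of $E_i$ for every $i$.
Their common boundary is $E_1 \cap E_2 \cap E_3$. Hence $Y$ is the
$n$-triplex.

It remains to compare the metrics $d$ and $d_Y$ on the set $X = Y$. The
triangle inequality gives $d \le d_Y$. If $d(x,y) < \pi$, then the geodesic
$xy$ meets each $H_i$ in a closed, possibly empty, segment, so
$d_Y(x,y) = d(x,y)$. Thus $d = d_Y$ whenever $Y$ has diameter $\pi$. In the
remaining case of the $1$-triplex, $d_Y$ is the length metric of $X$.
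\qed

\section{CAT(1) homology manifolds of small volume}

\subsection{Proof of Theorem \ref{thm: cover}}

It suffices to prove the following version for admissible measures. The
covering by two balls then follows as in Lemma \ref{lem: recognition}.

\begin{prop}\label{prop: cover}
Let $n \ge 2$. If $X \in \Cl_n$ carries an admissible measure $\mu$ with
$\mu(X) < 3/2 + 100^{-n}$, then some point of $X$ belongs to no tripod.
\end{prop}

\begin{proof}
Put $\eps := 1/40$ and $\lambda := 2\eps/\pi$. The number $v_n(r)$ is
proportional to $\int_0^r \sin^{n-1}t\,dt$, and
$\sin \lambda t \ge \lambda \sin t$ on $[0,\pi/2]$. Hence
\[
v_n(\eps) \ge \lambda^n v_n(\pi/2) = \tfrac{1}{2}(20\pi)^{-n} \ge 100^{-n},
\]
so that $\mu(X) < 3/2 + v_n(\eps)$.

Suppose that every point belongs to a tripod. The three open balls of
radius $\pi/2$ around a tripod are disjoint, and each has measure at least
$1/2$. Hence
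\[
\mu\bigl(U_{\pi/2}(p)\bigr) \le \mu(X) - 1 < \frac{1}{2} + v_n(\eps)
\]
for all $p \in X$. Thus Lemma \ref{lem: overlap} applies at every point.

\smallskip
\emph{Step} 1. Fix a tripod $p_1, p_2, p_3$, and put $\rho := \pi/2 + \eps$
and $V_i := U_\rho(p_i)$. The sets $V_i$ cover $X$. Indeed, the open
$\eps$-ball around an uncovered point would be disjoint from all
$U_{\pi/2}(p_i)$, giving $\mu(X) \ge 3/2 + v_n(\eps)$.

The non-empty set $\partial B_\rho(p_i)$ lies in the closure of $V_i$ and
is covered by the other two balls. So each $V_i$ meets another one. After
renumbering, $V_1$ meets both $V_2$ and $V_3$. For $j = 2, 3$, the
connected set $V_j$ contains a point of $V_1$ and the point
$p_j \notin B_\rho(p_1)$, so it meets $S := \partial B_\rho(p_1)$.
Therefore $S$ is the union of the two non-empty compact sets
\[
K_j := S \cap B_\rho(p_j), \quad j = 2, 3.
\]

\smallskip
\emph{Step} 2. We find a point at distance about $\pi/2$ from all three
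$p_i$. A radial map $\Phi \colon X \to \Sph^n$ at $p_1$ sends $S$ onto the
$(n-1)$-sphere $\partial B_\rho(o)$, which is connected because $n \ge 2$.
Hence there are $x \in K_2$ and $y \in K_3$ with $\Phi(x) = \Phi(y)$.

Let $z \in p_1x$ and $w \in p_1y$ be the points at distance $\pi/2 - \eps$
from $p_1$. Then $\Phi(z) = \Phi(w)$, so Lemma \ref{lem: overlap} with
$s = \eps$ gives $d(z,w) < 2\eps$. Since $d(z,x) = d(w,y) = 2\eps$, we
obtain
\begin{equation}\label{eqn: center}
d(z,p_1) = \frac{\pi}{2} - \eps, \quad
d(z,p_2) \le \frac{\pi}{2} + 3\eps, \quad
d(z,p_3) \le \frac{\pi}{2} + 5\eps.
\end{equation}
Moreover, $d(z,p_j) \ge \pi - d(z,p_1) > \pi/2$ for $j = 2, 3$.

\smallskip
\emph{Step} 3. Let $m_i \in zp_i$ be the point at distance $\pi/4$ from
$z$. By \eqref{eqn: center}, for $i \ne j$ we have
\[
d(m_i,m_j) \ge \pi - d(m_i,p_i) - d(m_j,p_j) \ge \frac{\pi}{2} - 8\eps.
\]
Let $\Psi \colon X \to \Sph^n$ be a radial map at $z$. Lemma
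\ref{lem: overlap} with $s = \pi/4 - 4\eps$ gives
\[
d(\Psi(m_i),\Psi(m_j)) > \frac{\pi}{2} - 10\eps
= \frac{\pi}{2} - \frac{1}{4}.
\]
In $\R^{n+1}$ we can write $\Psi(m_i) = (o + u_i)/\sqrt{2}$ with unit
vectors $u_i$ orthogonal to $o$. Taking cosines, we get
\[
\frac{1 + \langle u_i,u_j \rangle}{2} < \sin\frac{1}{4} < \frac{1}{4}.
\]
So $\langle u_i,u_j \rangle < -1/2$ for all $i \ne j$. This yields
$|u_1 + u_2 + u_3|^2 < 0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm: sphere}}

The theorem is the case $\mu = \Haus^n/\Haus^n(\Sph^n)$ of the following.

\begin{prop}\label{prop: sphere}
If a compact $\CAT(1)$ homology $n$-manifold $X$, $n \ge 1$, carries an
admissible measure $\mu$ with $\mu(X) < 3/2 + 100^{-n}$, then $X$ is
homeomorphic to $\Sph^n$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: basic}(3), we have $X \in \Cl_n$. We argue by
induction on $n$. If $n = 1$, then every space of directions consists of
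two points, so $X$ is a closed $1$-manifold by Theorem \ref{thm: topreg}.
Each component contains an open ball of radius $\pi$, and so has measure at
least $1$ by \eqref{eqn: ball}. Since $\mu(X) < 2$, the space $X$ is a
circle.

Let $n \ge 2$. By Proposition \ref{prop: basic}(3) and Lemma
\ref{lem: link}, every $\Sigma_pX$ satisfies the hypothesis in dimension
$n-1$, and so is homeomorphic to $\Sph^{n-1}$. By Proposition
\ref{prop: cover}, some point of $X$ belongs to no tripod. Lemma
\ref{lem: recognition} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm: local}}

Let $X$ be the ambient homology manifold. By Theorem \ref{thm: topreg}, it
suffices to show that $\Sigma_pX$ is homeomorphic to $\Sph^{n-1}$ for every
$p \in W$. For $n = 1$, this is contained in Proposition
\ref{prop: basic}(3).

Let $n \ge 2$, and choose $r$ as in the hypothesis. Restrict
$\Haus^n/\omega_\kappa^n(r)$ to $B_r(p) - \{p\}$, and let $\nu$ be its
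push-forward to $\Sigma_pX$ under $x \mapsto x_p'$. The total mass of $\nu$
is less than $3/2 + 100^{-n}$.

Let $\varphi \colon \Sigma_pX \to \Sph^{n-1}$ be a $1$-Lipschitz
surjection, and let $A \subset \Sph^{n-1}$ be a Borel set. The associated
radial map sends the set of all $x \in B_r(p) - \{p\}$ with
$\varphi(x_p') \in A$ onto the sector
\[
\{\, \exp_o(tu) \mid 0 < t \le r,\ u \in A \,\} \subset M_\kappa^n,
\]
whose volume is $\sigma_{n-1}(A)\,\omega_\kappa^n(r)$. Since the radial map
is $1$-Lipschitz, we have $\nu(\varphi^{-1}(A)) \ge \sigma_{n-1}(A)$. Thus
$\nu$ is admissible. By Propositions \ref{prop: basic}(3) and
\ref{prop: sphere}, $\Sigma_pX$ is homeomorphic to $\Sph^{n-1}$.
\qed

\end{document}
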